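\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Simultaneous popular polynomial differences]{A quasipolynomial bound for simultaneous popular polynomial differences over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Conlon, Dong, and Hong says that if $P_1,\dots,P_k\in\ZZ[t]$ are linearly independent and have zero constant terms, then, for all primes $p\ge p_0(\varepsilon)$, every set $A\subseteq\FF_p$ has a nonzero difference $d$ which is popular, up to an error $\varepsilon$, for all subconfigurations of $x,x+P_1(d),\dots,x+P_k(d)$ at once. The best previous bound, due to Guo and Guo, is $p_0\le\exp(O(1/\varepsilon))$. We prove that
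\[
    p_0\le\exp\bigl(O(\log^2(1/\varepsilon))\bigr)
\]
and that, beyond this threshold, a proportion at least $\exp(-O_k(\log^2(1/\varepsilon)))$ of all $d$ are simultaneously popular. In general, the exponent $2$ cannot be lowered below $1$ in either bound.

We deduce this from a result on the intersections of an arbitrary family of sets of equal density. Its proof combines reflection positivity with a variational choice of weight.
\end{abstract}

\maketitle

\section{Introduction}

By Szemer\'edi's theorem \cite{S75} and its extension by Bergelson and Leibman \cite{BL96}, dense sets of integers contain every configuration
\[
    x,\ x+P_1(d),\ \dots,\ x+P_k(d)
\]
defined by integer polynomials with zero constant terms. The popular difference problem, which goes back to Bergelson, Host, and Kra \cite{BHK05}, asks for a nonzero $d$ for which there are almost as many such configurations as in a random set of the same density. Green \cite{G05} found such a $d$ for three-term arithmetic progressions by means of his arithmetic regularity lemma. Fox, Pham, and Zhao \cite{FPZ23} later showed that the tower-type bound produced by this method is the truth.

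For linearly independent polynomials, Frantzikinakis and Kra \cite{FK06} proved an ergodic popular difference theorem, while Lyall and Magyar \cite{LM11} showed that finitely many two-point polynomial configurations always share a popular difference. Conlon, Dong, and Hong \cite[Theorem 1.1]{CDH26} unified these statements over $\FF_p$. Let $\cP=\{P_1,\dots,P_k\}\subset\ZZ[t]$ be linearly independent with zero constant terms, and put $P_0=0$. They proved that if $p\ge p_0(\varepsilon,\cP)$ and $A\subseteq\FF_p$ has density $\alpha$, then some $d\ne0$ satisfies
\begin{equation}\label{eq:popular}
    \EE_{x\in\FF_p}\prod_{i\in S}1_A\bigl(x+P_i(d)\bigr)\ge\alpha^{|S|}-\varepsilon
\end{equation}
for all $S\subseteq\{0,\dots,k\}$ containing $0$. Their proof uses regularity, and they asked whether $p_0$ must be of tower type.

This theorem has since been extended qualitatively by Shao and Zhang \cite{SZ26} to certain linearly dependent families and by Hong \cite{H26} to higher dimensions. The question about $p_0$ was answered by Guo and Guo \cite{GG26}. Using dependent random choice, they showed that $p\ge\exp(C_{\cP}/\varepsilon)$ suffices and that a proportion $\exp(-O_k(1/\varepsilon))$ of all $d$ then satisfy \eqref{eq:popular} for every $S$. Our main result replaces $1/\varepsilon$ by $\log^2(1/\varepsilon)$ in both bounds.

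\begin{theorem}\label{thm:main}
Let $\cP=\{P_1,\dots,P_k\}\subset\ZZ[t]$ be linearly independent polynomials with zero constant terms. There are constants $C_{\cP}$ and $C_k$, the second depending only on $k$, with the following property. If $0<\varepsilon\le1/2$ and $p$ is a prime with
\[
    p\ge\exp\bigl(C_{\cP}\log^2(1/\varepsilon)\bigr),
\]
then, for every $A\subseteq\FF_p$ of density $\alpha$, there are at least $\exp(-C_k\log^2(1/\varepsilon))\,p$ nonzero $d\in\FF_p$ for which \eqref{eq:popular} holds simultaneously for all $S\subseteq\{0,\dots,k\}$.
\end{theorem}

Thus, for a given large prime $p$, the error in \eqref{eq:popular} may be taken to be $\exp(-c_{\cP}\sqrt{\log p})$, where \cite{GG26} gives $O_{\cP}(1/\log p)$. Quadratic residues show that, in general, the exponent $2$ cannot be replaced by any number less than $1$ in either bound. We do not determine where in $[1,2]$ the optimal exponent lies; see Section~\ref{sec:remarks}.

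The only arithmetic input is Peluse's polynomial Szemer\'edi theorem \cite{P19}, and our second result isolates the rest of the argument. For a finite set $Y$, call a probability measure $\nu$ on $Y^n$ \emph{$\Delta$-mixing} if
\[
    \Bigl|\EE_{y\sim\nu}\prod_{i=1}^n\phi_i(y_i)-\prod_{i=1}^n\EE\phi_i\Bigr|\le\Delta
\]
for all $\phi_1,\dots,\phi_n:Y\to[-1,1]$, where $\EE\phi_i$ is the uniform average.

\begin{theorem}\label{thm:general}
For every $n\ge2$, there is a constant $C=C(n)$ with the following property. Let $X$ and $Y$ be nonempty finite sets and let $f:X\times Y\to[0,1]$ satisfy $\EE_{x\in X}f(x,y)=\alpha$ for every $y\in Y$. For $0<\varepsilon\le1/2$, let
\[
    \cG:=\Bigl\{y\in Y^n:\ \EE_{x\in X}\prod_{i\in S}f(x,y_i)\ge\alpha^{|S|}-\varepsilon\text{ for all }S\subseteq\{1,\dots,n\}\Bigr\}.
\]
Then every $\Delta$-mixing measure $\nu$ on $Y^n$ satisfies
\[
    \nu(\cG)\ge\exp\bigl(-C\log^2(1/\varepsilon)\bigr)-\Delta.
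\]
\end{theorem}

Like Shao and Zhang \cite{SZ26}, we compare mixed moments of the counts under $\nu$ and under the uniform measure. Like Guo and Guo \cite{GG26}, we apply this comparison to a weighted polynomial which is nonpositive outside $\cG$. The improvement comes from the choice of weight. To see the idea, consider a single centered count $T$. The function $q\mapsto\log\EE|T|^q$ is convex and, unless $T$ is negligible, its slope is confined to an interval of length $O(\log(1/\varepsilon))$. It is therefore almost linear near some even $q=O(\log(1/\varepsilon))$. Weighting by $T^q$ then fixes the order of magnitude of $T$ at a cost of only $\varepsilon^{O(q)}$, after which a polynomial of bounded degree can select the sign of $T$. The main difficulty is to do this for all subconfigurations together, uniformly in $\alpha$, while keeping enough positivity to select all the signs at once.

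Several of our tools come from elsewhere. We select signs with the polynomials from Newman's rational approximation to $|t|$ \cite{N64}, whose use for imposing several inequalities at once is due to Beigel, Reingold, and Spielman \cite{BRS95}. Functions with nonnegative coefficients are applied to several positive semidefinite kernels in the geometric lemma of Balister et al.\ \cite{B24}, and Narang and Tang \cite{NT26} combined this idea with rational approximation in their work on the Schrijver number. Folding a product across a reflection by Cauchy--Schwarz is a standard device; see, for instance, Conlon and Lee \cite{CL17}.

Section~\ref{sec:prelim} contains notation and two elementary lemmas. We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:general} in Section~\ref{sec:main} and prove Theorem~\ref{thm:general} in Section~\ref{sec:general}. Section~\ref{sec:remarks} discusses lower bounds and extensions.

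\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown, averages are uniform unless a measure is shown, and $0^0=1$. Both $a\lesssim b$ and $a=O(b)$ mean that $|a|\le Cb$. The constant $C$ may depend on the integer $n$ from Theorem~\ref{thm:general}, and any other dependence is shown by a subscript. In particular, constants without a subscript never depend on the large parameter $m$ introduced in Section~\ref{sec:general}.

The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. Length is subadditive and submultiplicative.

\subsection{Reflection positivity}

Let $a,b\in[n]$ be distinct and let $\tau$ be the transposition $(a\ b)$. For $u:Y^n\to\RR$, write $u^\tau$ for the function obtained from $u$ by exchanging $y_a$ and $y_b$.

\begin{defn}
A function $H:Y^n\to\RR$ is \emph{$(a,b)$-positive} if, whenever the other coordinates are fixed, it is a symmetric positive semidefinite matrix in $(y_a,y_b)$.
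\end{defn}

Every nonnegative function which depends on neither $y_a$ nor $y_b$ is $(a,b)$-positive. So is $uu^\tau$ whenever $u$ does not depend on $y_b$.

\begin{lemma}\label{lem:RP}
Sums and products of $(a,b)$-positive functions are $(a,b)$-positive. If $H$ is $(a,b)$-positive and $u,v$ do not depend on $y_b$, then $\EE H\ge0$ and
\[
    \bigl(\EE Huv^\tau\bigr)^2\le\bigl(\EE Huu^\tau\bigr)\bigl(\EE Hvv^\tau\bigr).
\]
\end{lemma}

\begin{proof}
Closure under sums is clear and closure under products is the Schur product theorem. The bilinear form $(u,v)\mapsto\EE Huv^\tau$ is symmetric and positive semidefinite. Evaluating it at $u=v=1$ gives the first inequality and Cauchy--Schwarz gives the second.
\end{proof}

\subsection{Newman polynomials}

We need the following simple form of the construction in \cite{N64}.

\begin{lemma}\label{lem:newman}
For $0<\kappa\le1/2$, there is a polynomial $N$ of degree $O(\log(1/\kappa))$ with nonnegative coefficients such that $N\ge0$ on $\RR$, $N(0)=1$, $N(2)\le\exp(O(\log^2(1/\kappa)))$, and
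\[
    N(t)\le N(-t)/9\qquad\text{for }-2\le t\le-\kappa.
\]
\end{lemma}

\begin{proof}
Take $N(t)=\prod_j(1+2^jt)^2$, the product being over $0\le j\le\lceil\log_2(1/\kappa)\rceil$. Only the last property needs comment. If $-2\le t\le-\kappa$, then every factor of $N(t)$ is at most the corresponding factor of $N(-t)$. Moreover, some $j$ has $1\le2^j|t|\le2$, and for this $j$ the ratio of the two factors is at most $1/9$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we assume Theorem~\ref{thm:general}. The mixing measure is supplied by the following result.

\begin{theorem}[Peluse \cite{P19}]\label{thm:peluse}
For $\cP$ as in Theorem~\ref{thm:main}, there is $\gamma=\gamma(\cP)>0$ such that, for all primes $p$ and all $\phi_0,\dots,\phi_k:\FF_p\to[-1,1]$,
\[
    \EE_{z,d\in\FF_p}\prod_{i=0}^k\phi_i\bigl(z+P_i(d)\bigr)=\prod_{i=0}^k\EE\phi_i+O_{\cP}(p^{-\gamma}).
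\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n=k+1$, $X=Y=\FF_p$, and $f(x,y)=1_A(x+y)$. Let $\nu$ be the distribution of
\[
    \bigl(z+P_0(d),\dots,z+P_k(d)\bigr)
\]
for independent uniform $z,d\in\FF_p$. By Theorem~\ref{thm:peluse}, $\nu$ is $O_{\cP}(p^{-\gamma})$-mixing. Translating $x$ by $z$ shows that this tuple lies in $\cG$ exactly when $d$ satisfies \eqref{eq:popular} for all $S$. Write $L=\log(1/\varepsilon)$. By Theorem~\ref{thm:general}, the nonzero $d$ with this property have density at least
\[
    \exp(-CL^2)-O_{\cP}(p^{-\gamma})-1/p
\]
in $\FF_p$. Since $L\ge\log2$, if $C_{\cP}$ is large enough and $p\ge\exp(C_{\cP}L^2)$, this is at least $\frac12\exp(-CL^2)\ge\exp(-(C+2)L^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We will find a polynomial in the counts, of degree $O(\log(1/\varepsilon))$, which is nonpositive outside $\cG$ and whose mean is not too small. Its main term is a product of two factors. The first is a monomial which fixes the magnitudes of the centered counts, and the second is a polynomial of bounded degree which fixes their signs.

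If $\alpha<\varepsilon$, then $\cG=Y^n$, so assume that $\alpha\ge\varepsilon$. Put $L:=\log(1/\varepsilon)$ and $g:=f/\alpha-1$. Then $|g|\le1/\varepsilon$, $1+g\ge0$, and $\EE_xg(x,y)=0$ for every $y$. Let $\cU$ be the family of subsets of $[n]$ with at least two elements. The letters $U$ and $V$ always denote members of $\cU$. Define functions on $Y^n$ by
\[
    T_U:=\EE_x\prod_{i\in U}g(x,y_i)
\]
and, for distinct $a,b\in U$,
\begin{equation}\label{eq:K}
    K_U^{ab}:=\EE_x\,g(x,y_a)g(x,y_b)\prod_{i\in U\setminus\{a,b\}}\bigl(1+g(x,y_i)\bigr)
    =\sum_{\{a,b\}\subseteq V\subseteq U}T_V.
\end{equation}
Since $1+g\ge0$, the function $K_U^{ab}$ is $(a,b)$-positive. We abbreviate $K_U^{ab}$ to $K_U$ when $a<b$ are the two largest elements of $U$. Expanding $f=\alpha(1+g)$ and grouping sets by their two largest elements, we get
\begin{equation}\label{eq:expand}
    \alpha^{-|S|}\,\EE_x\prod_{i\in S}f(x,y_i)
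    =1+\sum_{U\subseteq S}T_U
    =1+\sum_{\substack{a,b\in S\\a<b}}K_{(S\cap[a])\cup\{b\}}.
\end{equation}

The $T_U$ are symmetric in their variables, while the $K_U^{ab}$ have positivity, and we need to pass between the two. Both are bounded in absolute value by
\[
    R_U:=|T_U|+2^n\sum_{V\subsetneq U}|T_V|.
\]
For $e\in[0,\infty)^{\cU}$, put
\[
    M(e):=\EE\prod_U|T_U|^{e_U},\qquad M^+(e):=\EE\prod_UR_U^{e_U}.
\]
For integer vectors $e$, we write $T^e=\prod_UT_U^{e_U}$ and $R^e=\prod_UR_U^{e_U}$. The standard basis vectors of $\RR^{\cU}$ are denoted by $\one_U$. The monomial weight is provided by the following proposition.

\begin{proposition}\label{prop:weight}
Let $m$ be an even integer which is sufficiently large in terms of $n$, and let $B:=m^{4n}$. There are nonnegative multiples $q_2,\dots,q_n$ of $m$ and real numbers $\varepsilon=\lambda_1<\lambda_2<\dots<\lambda_n$ such that, with $q_U:=q_{|U|}$, $\lambda_U:=\lambda_{|U|}$, $q:=(q_U)_U$, and $W:=T^q$, the following hold.
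\begin{enumerate}
    \item[(i)] $\max_sq_s\lesssim_mL$, $\lambda_n\le\exp(O_m(L))$, and $\EE W\ge\exp(-O_m(L^2))$.
    \item[(ii)] For $2\le s\le n$, we have $\lambda_s\ge\max\{B,mq_s\}\lambda_{s-1}$. If $q_s=0$, then $\lambda_s=B\lambda_{s-1}$.
    \item[(iii)] For every $U$, we have $M^+(q+m\one_U)\lesssim\lambda_U^m\,\EE W$. If $q_U>0$, then also $M^+(q-m\one_U)\lesssim\lambda_U^{-m}\,\EE W$.
\end{enumerate}
\end{proposition}

We deduce the theorem from this proposition in Section~\ref{sec:signs}. The proposition itself is proved in Sections~\ref{sec:penalty} and~\ref{sec:weight}. Throughout, $m$ is even and sufficiently large in terms of $n$.

\subsection{Selecting the signs}\label{sec:signs}

Fix the objects given by Proposition~\ref{prop:weight}, noting that $W\ge0$. Set $\kappa:=1/(8n^2B^n)$ and
\[
    \Omega:=\bigl\{y\in Y^n:\ |T_U|\le2\lambda_U\text{ for all }U,\text{ and }|T_U|\ge\lambda_U/4\text{ whenever }q_U>0\bigr\}.
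\]
By \eqref{eq:K}, on $\Omega$ we have
\begin{equation}\label{eq:KT}
    |K_U^{ab}-T_U|\le2^{n+1}\lambda_{|U|-1}.
\end{equation}
The first lemma shows that, on $\Omega$, it is enough to control each $K_U$ to a relative accuracy which is independent of $\varepsilon$.

\begin{lemma}\label{lem:good}
If $y\in\Omega$ and $K_U(y)\ge-2\kappa\lambda_U$ for every $U$, then $y\in\cG$.
\end{lemma}

\begin{proof}
Let $S\subseteq[n]$ with $|S|\ge2$, smaller sets being trivial. Let $t$ be the largest index with $2\le t\le|S|$ and $q_t>0$, or let $t=1$ if there is none. By (ii), every $U\subseteq S$ has $\lambda_U\le B^n\lambda_t$. Hence the negative terms in the last sum in \eqref{eq:expand} add up to at least $-n^2\kappa B^n\lambda_t=-\lambda_t/8$. If $t=1$, this equals $-\varepsilon/8$ and we are done.

If $t\ge2$, the sum contains a term $K_U$ with $|U|=t$. By \eqref{eq:KT} and (ii), $|K_U|\ge\lambda_t/8$. Since $K_U\ge-2\kappa\lambda_t>-\lambda_t/8$, we must have $K_U\ge\lambda_t/8$, so the whole sum is nonnegative.
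\end{proof}

Next we show that $W$ is concentrated on $\Omega$ and behaves as if it were $(a,b)$-positive. Call a polynomial in the variables $T_U/(2\lambda_U)$ \emph{admissible} if it has degree at most $m$ and length at most $2^{m/2}$. Define
\[
    \Xi:=\sum_U(2\lambda_U)^{-m}\,T^{q+m\one_U}+\sum_{U:\,q_U>0}(\lambda_U/2)^m\,T^{q-m\one_U}.
\]
This is a nonnegative polynomial in the $T_U$, because every $q_U$ is a multiple of the even number $m$. Let $W^{ab}$ be obtained from $W$ by replacing $T_U$ with $K_U^{ab}$ for every $U\supseteq\{a,b\}$. As $q_U$ is even and depends only on $|U|$, the function $W^{ab}$ is nonnegative and $(a,b)$-positive. Write
\[
    \av{H}:=\frac{\EE WH}{\EE W},\qquad\av{H}_{ab}:=\frac{\EE W^{ab}H}{\EE W}.
\]

\begin{lemma}\label{lem:compare}
We have $\EE\,\Xi\lesssim2^{-m}\,\EE W$, and every admissible $H$ satisfies $W|H|\le2^{m/2}\Xi$ outside $\Omega$. If $H$ is also nonnegative, then, for all distinct $a,b$,
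\[
    \av H\le2\av H_{ab}+O(2^{-m/2})\qquad\text{and}\qquad\av H_{ab}\le2\av H+O(2^{-m/2}).
\]
\end{lemma}

\begin{proof}
Let $\Xi^+$ be defined like $\Xi$, but with $R$ in place of $T$. Then $\Xi\le\Xi^+$, and (iii) gives $\EE\,\Xi^+\lesssim2^{-m}\,\EE W$. We claim that
\begin{equation}\label{eq:outside}
    W|H|\le2^{m/2}\Xi\quad\text{and}\quad R^q|H|\le2^{m/2}\Xi^+\qquad\text{outside }\Omega.
\end{equation}
If $|T_U|>2\lambda_U$ for some $U$, then $|H|\le2^{m/2}\max_U|T_U/(2\lambda_U)|^m$ and \eqref{eq:outside} follows from the first sums in $\Xi$ and $\Xi^+$. Otherwise, $|H|\le2^{m/2}$ and some $U$ with $q_U>0$ has $|T_U|<\lambda_U/4$. In this case $|T_U|\le R_U\le\lambda_U/4+O(\lambda_U/B)\le\lambda_U/2$, and \eqref{eq:outside} follows from the second sums.

Since $W,W^{ab}\le R^q$, the complement of $\Omega$ contributes $O(2^{-m/2})$ to each of $\av H$ and $\av H_{ab}$. On $\Omega$, \eqref{eq:KT} and (ii) give $K_U^{ab}/T_U=1+O(1/(mq_U))$ whenever $U\supseteq\{a,b\}$ and $q_U>0$. Thus $W^{ab}/W=1+O(1/m)\in[1/2,2]$ on $\Omega$, which completes the proof.
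\end{proof}

We now build the factor of bounded degree. The signs are imposed in $n-1$ stages, each so much weaker than the ones before that it cannot undo their effect.

\begin{lemma}\label{lem:H}
There is an admissible polynomial $H$ such that $\av H\gtrsim1$ and $H\le0$ on $\Omega\setminus\cG$.
\end{lemma}

\begin{proof}
Let $N$ be given by Lemma~\ref{lem:newman} and put $\ell:=\lceil\log m\rceil$, so that $\deg N\lesssim\ell$ and $N(2)\le\exp(O(\ell^2))$. Put $r_a:=\ell^{3(n-a)}$ for $a\in[n]$ and $\widetilde K_U^{bc}:=K_U^{bc}/(2\lambda_U)$. For distinct $b,c\ge a$, define
\[
    J_a^{bc}:=\prod_{S\subseteq[a-1]}N\bigl(\widetilde K^{bc}_{S\cup\{b,c\}}\bigr)^{r_a}.
\]
Finally, let $G_0:=1$ and
\[
    G_a:=G_{a-1}\prod_{a\le b<c\le n}J_a^{bc}\qquad(1\le a\le n-1).
\]
By \eqref{eq:K} and (ii), each $\widetilde K_U^{bc}$ is a linear form of length at most $2$ in the variables $T_V/(2\lambda_V)$. In particular, $|\widetilde K_U^{bc}|\le2$ on $\Omega$. It also follows that all the polynomials in this proof have degree $\ell^{O(1)}$ and length at most $\exp(\ell^{O(1)})$, so they are admissible.

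Each $J_a^{bc}$ is nonnegative, and both $J_a^{bc}$ and $J_a^{bc}-1$ are $(b,c)$-positive by Lemma~\ref{lem:RP}. Moreover, $G_a$ is $(b,c)$-positive whenever $a\le b<c$. Indeed, its factors involving exactly one of $y_b,y_c$ come in pairs $J_{a'}^{bj}J_{a'}^{cj}$ of the form $uu^\tau$ with $\tau=(b\ c)$, and the factors involving neither are nonnegative.

\smallskip
\noindent 1. (\emph{Each stage loses at most a constant factor.}) We show by induction on $a$ that
\begin{equation}\label{eq:stages}
    \av{G_a}\gtrsim\av{G_{a-1}}\gtrsim1\qquad(1\le a\le n-1),
\end{equation}
starting from $\av{G_0}=1$. The argument is the usual log-convexity of clique counts for positive semidefinite kernels; compare \cite{SSSZ20}. For $a-1\le j\le n$, let
\[
    Q_j:=G_{a-1}\prod_{a\le b<c\le j}J_a^{bc},
\]
so that $Q_{a-1}=Q_a=G_{a-1}$ and $Q_n=G_a$. Given $a\le j<n$, put $\tau=(j\ \,j+1)$ and $u=\prod_{a\le b<j}J_a^{bj}$. Then $Q_j=Q_{j-1}u$ and $Q_{j+1}=Q_{j-1}uu^\tau J_a^{j,j+1}$. Since $W^{j,j+1}Q_{j-1}$ and $J_a^{j,j+1}-1$ are $(j,j+1)$-positive, Lemma~\ref{lem:RP} gives
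\[
    \av{Q_j}_{j,j+1}^2\le\av{Q_{j-1}}_{j,j+1}\av{Q_{j-1}uu^\tau}_{j,j+1}\le\av{Q_{j-1}}_{j,j+1}\av{Q_{j+1}}_{j,j+1}.
\]
If $\av{Q_j}\gtrsim\av{Q_{j-1}}\gtrsim1$, the additive errors in Lemma~\ref{lem:compare} are negligible and we obtain $\av{Q_{j+1}}\gtrsim\av{Q_j}^2/\av{Q_{j-1}}\gtrsim\av{Q_j}$. Induction on $j$ now proves \eqref{eq:stages}. There are fewer than $n^2$ steps in all, so the constants depend only on $n$.

\smallskip
\noindent 2. (\emph{Negative values are suppressed.}) Let $a<b$ be the two largest elements of $U$. Let $G_U^-$ be obtained from $G_a$ by replacing the factor $N(\widetilde K_U^{ab})^{r_a}$ of $J_a^{ab}$ with $N(-\widetilde K_U^{ab})^{r_a}$. Then $G_U^-\ge0$. The product of the other factors of $G_a$ is $(a,b)$-positive and $N(t)^{r_a}-N(-t)^{r_a}$ has nonnegative coefficients, so $G_a-G_U^-$ is $(a,b)$-positive. Hence $\av{G_U^-}_{ab}\le\av{G_a}_{ab}$. By Lemma~\ref{lem:compare} and \eqref{eq:stages},
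\begin{equation}\label{eq:flipped}
    \av{G_U^-}\lesssim\av{G_a}\lesssim\av{G_{n-1}}.
\end{equation}
On $\Omega$, the factors added after stage $a$ have product at most $\exp(O(\ell^2r_{a+1}))$. Since $r_a=\ell^3r_{a+1}$, at every point of $\Omega$ where $\widetilde K_U^{ab}<-\kappa$ we have
\begin{equation}\label{eq:suppress}
    G_{n-1}\le9^{-r_a}\exp\bigl(O(\ell^2r_{a+1})\bigr)G_U^-\le m^{-1}G_U^-.
\end{equation}

\smallskip
Now set $H:=G_{n-1}-m^{-1}\sum_UG_U^-$. By \eqref{eq:stages} and \eqref{eq:flipped}, $\av H\ge\frac12\av{G_{n-1}}\gtrsim1$. By Lemma~\ref{lem:good} and \eqref{eq:suppress}, $H\le0$ on $\Omega\setminus\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $H$ be given by Lemma~\ref{lem:H} and set
\[
    \Psi:=WH-2^{m/2}\Xi.
\]
By Lemmas~\ref{lem:compare} and~\ref{lem:H}, $\Psi\le0$ outside $\cG$ and $\EE\Psi\ge(\av H-O(2^{-m/2}))\EE W\gtrsim\EE W$. Now fix $m$ in terms of $n$. By (i), $\EE\Psi\ge\exp(-O(L^2))$, and $\Psi$ is a polynomial in the $T_U$ of degree $O(L)$ and length at most $\exp(O(L))$.

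Every monomial in the $T_U$ can be written as
\[
    T_{U_1}\cdots T_{U_h}=\EE_{x_1,\dots,x_h\in X}\prod_{i=1}^n\ \prod_{j:\,i\in U_j}g(x_j,y_i).
\]
This is $\varepsilon^{-nh}$ times an average of functions $\prod_i\phi_i(y_i)$ with $|\phi_i|\le1$. Hence there is $\Lambda=\exp(O(L^2))$ such that $|\Psi|\le\Lambda$ and $|\EE_\nu\Psi-\EE\Psi|\le\Lambda\Delta$. It follows that
\[
    \nu(\cG)\ge\frac{\EE_\nu\Psi}{\Lambda}\ge\frac{\EE\Psi}{\Lambda}-\Delta\ge\exp(-O(L^2))-\Delta.\qedhere
\]
\end{proof}

\subsection{The penalty function}\label{sec:penalty}

The vector $q$ in Proposition~\ref{prop:weight} will maximize $\log M(e)-\Phi(e)$ for a suitable penalty $\Phi$, and the numbers $\log\lambda_U$ will be the partial derivatives of $\Phi$ at $q$. To obtain (ii), the gap between the derivatives in sizes $s$ and $s-1$ must grow with $q_s$, but must not depend on the other exponents when $q_s=0$. The next lemma arranges this. Put
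\[
    \theta_s:=m^{-2(n+1-s)}\quad(2\le s\le n),\qquad\delta:=m^{-1/2}.
\]
For $x=(x_2,\dots,x_n)\in\RR^{n-1}$ and $e\in\RR^{\cU}$, write
\[
    \|x\|^2:=\sum_s\theta_sx_s^2,\qquad\|e\|^2:=\sum_U\theta_{|U|}e_U^2.
\]
We write $\partial_s$ for $\partial/\partial x_s$, with the convention that $\partial_1=0$.

\begin{lemma}\label{lem:psi}
There is a continuously differentiable function $\psi:[0,\infty)^{n-1}\to\RR$ such that, for all $x,x'$ and $2\le t\le n$,
\begin{enumerate}
    \item[(a)] $\psi(0)=0$ and $\psi(x)\ge\|x\|^2/2$;
    \item[(b)] $(\partial_t-\partial_{t-1})\psi(x)\ge\theta_tx_t/2$, with equality if $x_t=0$;
    \item[(c)] $|\partial_t\psi(x)-\partial_t\psi(x')|\lesssim\sqrt{\theta_t}\,\|x-x'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\beta:[0,\infty)\to[0,3]$ which is the identity on $[0,2]$ and vanishes on $[4,\infty)$. Fix also a smooth nondecreasing function $\chi$ which vanishes on $[0,2]$, has derivative $1$ on $[3,5]$, and is constant on $[6,\infty)$. Let $z_{n+1}:=0$ and, for $s=n,\dots,2$, let
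\[
    z_s(x):=3^{-s}\beta\bigl(3^s(x_s+z_{s+1}(x))\bigr),\qquad
    \varphi_s(x):=\chi\bigl(3^s(x_s+z_{s+1}(x))\bigr).
\]
These functions depend only on $x_s,\dots,x_n$, and they and their first and second derivatives are $O(1)$. Since $0\le3^sz_{s+1}\le1$, the function $\varphi_s$ vanishes when $3^sx_s\le1$ and is constant when $3^sx_s\ge6$. Also $\partial_s\varphi_s\ge0$, with $\partial_s\varphi_s=3^s$ when $3\le3^sx_s\le4$. If $t>s$, then $\varphi_s$ depends on $x_{t-1}$ and $x_t$ only through $x_{t-1}+z_t$, and $\partial_tz_t=1$ when $x_t=0$. Thus $(\partial_t-\partial_{t-1})\varphi_s=0$ when $x_t=0$.

We now sum over all scales, setting
\[
    F_s(x):=\int_0^\infty\varphi_s(x/r)\,r\,dr.
\]
The integrand vanishes for $r\ge3^sx_s$, and its derivatives in $x$ vanish unless $3^sx_s/6\le r\le3^sx_s$. Hence $F_s=O(x_s^2)$ and, for $x_s>0$,
\[
    \partial_iF_s(x)=\int_0^\infty(\partial_i\varphi_s)(x/r)\,dr=O(x_s),\qquad
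    \partial_i\partial_jF_s(x)=\int_0^\infty(\partial_i\partial_j\varphi_s)(x/r)\,\frac{dr}r=O(1).
\]
So $F_s$ is continuously differentiable on the closed orthant, and its gradient is $O(1)$-Lipschitz and vanishes when $x_s=0$. Moreover, $\partial_sF_s\ge9^sx_s/12\ge x_s$, whence $F_s\ge x_s^2/2$. For $t>s$, the function $(\partial_t-\partial_{t-1})F_s$ vanishes when $x_t=0$ and is therefore $O(x_t)$ everywhere.

Let $\psi:=\sum_s\theta_sF_s$. Then (a) is immediate. For (b), note that
\[
    (\partial_t-\partial_{t-1})\psi=\theta_t\partial_tF_t+\sum_{s<t}\theta_s(\partial_t-\partial_{t-1})F_s\ge\bigl(1-O(m^{-2})\bigr)\theta_tx_t
\]
and that every term vanishes when $x_t=0$. Finally, since $\theta_s$ increases with $s$,
\[
    |\partial_t\psi(x)-\partial_t\psi(x')|\lesssim\sum_{s\le t}\theta_s\sum_{j\ge s}|x_j-x'_j|\lesssim\sqrt{\theta_t}\,\|x-x'\|.\qedhere
\]
\end{proof}

We do not know in advance that the best exponents depend only on the sizes of the sets. We therefore define $\Phi$ on all of $[0,\infty)^{\cU}$ and include a small penalty for asymmetry. Call $U$ and $V$ \emph{adjacent} if $|U|=|V|=|U\cap V|+1$, and let
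\[
    D(e):=\sum_{\{U,V\}\text{ adjacent}}\theta_{|U|}(e_U-e_V)^2.
\]
For a permutation $\sigma$ of $[n]$, let $x^\sigma(e)$ be the vector with coordinates $x_s^\sigma(e):=\binom ns e_{\sigma([s])}$. Averaging uniformly over $\sigma$, define
\[
    \Phi_0(e):=\EE_\sigma\,\psi\bigl(x^\sigma(e)\bigr),\qquad
    \Phi(e):=\sum_Ue_U\log\bigl(\varepsilon B^{|U|-1}\bigr)+\Phi_0(e)+\delta D(e).
\]
The function $\sqrt D$ is a seminorm, and $D(e)\lesssim\|e\|^2$ and $\|x^\sigma(e)\|\lesssim\|e\|$. Lemma~\ref{lem:psi}(c) therefore gives
\begin{equation}\label{eq:taylor}
    \Phi(e+v)=\Phi(e)+\nabla\Phi(e)\cdot v+O(\|v\|^2)
\end{equation}
whenever $e$ and $e+v$ are nonnegative. Writing $\partial_U$ for $\partial/\partial e_U$, we also have
\begin{equation}\label{eq:gradient}
    \partial_U\Phi_0(e)=\EE_\sigma\bigl[\partial_s\psi(x^\sigma(e))\bigm|\sigma([s])=U\bigr],\qquad s=|U|.
\end{equation}

We need to know how $\Phi$ responds to two operations. The first is folding. Given distinct $a,b\in[n]$ and $\tau=(a\ b)$, call $U$ an \emph{$a$-set} if it contains $a$ but not $b$, and a \emph{$b$-set} if it contains $b$ but not $a$. Let $e^a$ be the $\tau$-invariant vector which agrees with $e$ except on the $b$-sets, and let $e^b$ be the $\tau$-invariant vector which agrees with $e$ except on the $a$-sets. Put
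\[
    D_{ab}(e):=\sum_{U\text{ an $a$-set}}\theta_{|U|}(e_U-e_{\tau U})^2,
\]
so that $D=\sum_{a<b}D_{ab}$.

\begin{lemma}\label{lem:foldPhi}
For all $e\in[0,\infty)^{\cU}$,
\[
    \frac{D(e^a)+D(e^b)}2=D(e)-D_{ab}(e),\qquad
    \frac{\Phi(e^a)+\Phi(e^b)}2=\Phi(e)-\delta D_{ab}(e).
\]
\end{lemma}

\begin{proof}
The only $b$-set adjacent to an $a$-set $U$ is $\tau U$. These pairs contribute $D_{ab}(e)$ to $D(e)$ and nothing to $D(e^a)$ or $D(e^b)$. Any other adjacent pair contains no $a$-set or no $b$-set. Its contribution to $D(e^a)+D(e^b)$ is thus the sum of the contributions to $D(e)$ of the pair itself and of its image under $\tau$. This proves the first identity.

If $\sigma^{-1}(a)<\sigma^{-1}(b)$, then no $\sigma([s])$ is a $b$-set, so $x^{\tau\sigma}(e^a)=x^\sigma(e^a)=x^\sigma(e)$. Hence $\Phi_0(e^a)$ is the average of $\psi(x^\sigma(e))$ over this half of the permutations. Likewise, $\Phi_0(e^b)$ is the average over the other half. So $\Phi_0(e^a)+\Phi_0(e^b)=2\Phi_0(e)$. The linear part of $\Phi$ satisfies the same relation, and the second identity follows.
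\end{proof}

The second operation transfers exponents from sets to their subsets. A \emph{downward move} at $e$ is a vector
\[
    v=\sum_{V\subsetneq U}i_{U,V}(\one_V-\one_U),\qquad\text{where }i_{U,V}\ge0\text{ and }i_U:=\sum_{V\subsetneq U}i_{U,V}\le e_U.
\]

\begin{lemma}\label{lem:move}
Every downward move $v$ at $e\in[0,\infty)^{\cU}$ satisfies
\[
    \Phi(e+v)\le\Phi(e)-\sum_Ui_U\bigl(\log B+\theta_{|U|}e_U/8\bigr)+O\bigl(\delta^2D(e)\bigr).
\]
\end{lemma}

\begin{proof}
The linear part of $\Phi$ decreases by at least $\sum_Ui_U\log B$. Let $\Gamma:=\sum_U\theta_{|U|}i_Ue_U$. Since $i_U\le e_U$ and $\theta_s$ increases with $s$,
\begin{equation}\label{eq:Gamma}
    \sqrt{D(v)}\lesssim\|v\|\lesssim\sum_U\sqrt{\theta_{|U|}}\,i_U\lesssim\sqrt\Gamma.
\end{equation}

Let $e'\in[0,\infty)^{\cU}$ and let $V\subsetneq U$ have sizes $t<s$. Two sets of equal size are joined by at most $n$ adjacencies, so $\|x^\sigma(e')-x^{\sigma'}(e')\|\lesssim\sqrt{D(e')}$ for all $\sigma,\sigma'$. By Lemma~\ref{lem:psi}(c), the value of $\partial_t\psi(x^\sigma(e'))$ therefore varies by $O(\sqrt{\theta_tD(e')})$ as $\sigma$ varies. On the other hand, summing Lemma~\ref{lem:psi}(b) gives $(\partial_s-\partial_t)\psi(x)\ge\theta_sx_s/2$. As $\theta_t\le\theta_s/m^2$, we deduce from \eqref{eq:gradient} that
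\[
    (\partial_U-\partial_V)\Phi_0(e')\ge\theta_se'_U/2-O\bigl(m^{-1}\sqrt{\theta_sD(e')}\bigr).
\]
Apply this with $e'=e+rv$ for $0\le r\le1$. Here $e'_U\ge(1-r)e_U$ and $\sqrt{D(e')}\lesssim\sqrt{D(e)}+\sqrt\Gamma$. Multiplying by $i_{U,V}$, summing, integrating in $r$, and using \eqref{eq:Gamma}, we find that
\[
    \Phi_0(e+v)-\Phi_0(e)\le-\Gamma/4+O\bigl(m^{-1}(\sqrt{\Gamma D(e)}+\Gamma)\bigr).
\]
Also $D(e+v)-D(e)=O(\sqrt{\Gamma D(e)}+\Gamma)$ by \eqref{eq:Gamma}. Since $m^{-1}\le\delta$, the change in $\Phi_0+\delta D$ is at most
\[
    -\Gamma/4+O\bigl(\delta\sqrt{\Gamma D(e)}+\delta\Gamma\bigr)\le-\Gamma/8+O\bigl(\delta^2D(e)\bigr),
\]
by the AM--GM inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weight}}\label{sec:weight}

The last ingredient is the effect of folding on the moments. Since $T_U$ need not be $(a,b)$-positive, we have to pass from $M$ to $M^+$.

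\begin{lemma}\label{lem:foldM}
If every $e_U$ is a nonnegative even integer, then $M(e)^2\le M^+(e^a)M^+(e^b)$.
\end{lemma}

\begin{proof}
Write $T^e=uv^\tau wQ$, where $u$, $v^\tau$, $w$, and $Q$ collect the factors indexed by the $a$-sets, the $b$-sets, the sets containing neither $a$ nor $b$, and the sets containing both, respectively. Then $u$ and $v$ do not depend on $y_b$, and $w\ge0$ depends on neither $y_a$ nor $y_b$.

Inverting \eqref{eq:K} gives $T_U=\sum_{\{a,b\}\subseteq V\subseteq U}(-1)^{|U\setminus V|}K_V^{ab}$. Substitute this into $Q$, expand, and sort the terms by sign. This gives $Q=Q_+-Q_-$, where $Q_+$ and $Q_-$ are polynomials with nonnegative coefficients in the $K_V^{ab}$ and
\[
    Q^*:=Q_++Q_-=\prod_{U\supseteq\{a,b\}}\Bigl(\sum_{\{a,b\}\subseteq V\subseteq U}K_V^{ab}\Bigr)^{e_U}.
\]
Applying Lemma~\ref{lem:RP} to $wQ_+$ and $wQ_-$, and then Cauchy--Schwarz to the sum of the two bounds, we obtain
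\[
    M(e)^2=\bigl(\EE\,uv^\tau wQ\bigr)^2\le\bigl(\EE\,uu^\tau wQ^*\bigr)\bigl(\EE\,vv^\tau wQ^*\bigr).
\]
The inner sum in $Q^*$ equals $\sum_{\{a,b\}\subseteq V\subseteq U}2^{|U\setminus V|}T_V$, which is at most $R_U$ in absolute value. Hence the two factors on the right are at most $M^+(e^a)$ and $M^+(e^b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Let $\mathcal L$ be the set of vectors in $[0,\infty)^{\cU}$ whose coordinates are multiples of $m$, and write $|e|=\sum_Ue_U$. We have $M(e)\le\exp(nL|e|)$ and, by Lemma~\ref{lem:psi}(a), $\Phi(e)\ge-L|e|+\|e\|^2/2$. Therefore,
\[
    Z:=\max_{e\in\mathcal L}M(e)\exp(-\Phi(e))
\]
is attained, say at $q$. Taking $e=0$ shows that $Z\ge1$. It follows that $\|q\|^2\le2(n+1)L|q|$, so
\begin{equation}\label{eq:size}
    |q|\lesssim_mL\qquad\text{and}\qquad M(q)\ge\exp(\Phi(q))\ge\exp(-O_m(L^2)).
\end{equation}

\smallskip
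\noindent 1. (\emph{Comparing $M^+$ with $M$.}) Any $e\in[0,\infty)^{\cU}$ is a convex combination of points $e'\in\mathcal L$ with $|e'_U-e_U|\le m$ for all $U$. These points satisfy $\|e'-e\|\lesssim1$, as $\theta_s\le m^{-2}$. H\"older's inequality and \eqref{eq:taylor} then give
\begin{equation}\label{eq:all}
    M(e)\lesssim Z\exp(\Phi(e))\qquad\text{for all }e\in[0,\infty)^{\cU}.
\end{equation}

Now let $e\in\mathcal L$ and expand $R^e$ using the definition of $R_U$. This expresses $M^+(e)$ as a nonnegative combination of moments $M(e+v)$, where $v$ is a downward move at $e$ with integer $i_{U,V}$. The term with all $i_U=0$ is $M(e)$, and the coefficients of the terms with a given $(i_U)_U$ add up to at most $\prod_U\binom{e_U}{i_U}4^{ni_U}$. By \eqref{eq:all} and Lemma~\ref{lem:move},
\[
    M^+(e)-M(e)\lesssim Z\exp\bigl(\Phi(e)+O(\delta^2D(e))\bigr)
    \Bigl(\prod_U\bigl(1+4^nB^{-1}\exp(-\theta_{|U|}e_U/8)\bigr)^{e_U}-1\Bigr).
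\]
Since $t\exp(-\theta t/8)\le8/\theta$ for $t\ge0$, the last factor is $O(1/(B\theta_2))=O(m^{-2n-2})$. As $M(e)\le Z\exp(\Phi(e))$ on $\mathcal L$, we conclude that
\begin{equation}\label{eq:Mplus}
    M^+(e)\le Z\exp\bigl(\Phi(e)+O(\delta^2D(e))+m^{-2n}\bigr)\qquad\text{for all }e\in\mathcal L.
\end{equation}

\smallskip
\noindent 2. (\emph{The maximizer is symmetric.}) Choose $a,b$ with $D_{ab}(q)\ge D(q)/n^2$. The vectors $q^a$ and $q^b$ lie in $\mathcal L$, so Lemma~\ref{lem:foldM}, \eqref{eq:Mplus}, and Lemma~\ref{lem:foldPhi} give
\[
    Z\exp(\Phi(q))=M(q)\le Z\exp\bigl(\Phi(q)-\delta D(q)/n^2+O(\delta^2D(q))+m^{-2n}\bigr).
\]
As $\delta$ is small, this forces $D(q)\le2n^2m^{-2n}/\delta<m^{2-2n}=\theta_2$. But $q$ has integer coordinates, so $D(q)$ is either $0$ or at least $\theta_2$. Hence $D(q)=0$. That is, $q_U$ takes a common value $q_s$ on all sets of size $s$.

\smallskip
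\noindent 3. (\emph{The scales.}) By symmetry, $\nabla D(q)=0$ and $x:=x^\sigma(q)$ does not depend on $\sigma$. Define
\[
    \lambda_s:=\varepsilon B^{s-1}\exp\bigl(\partial_s\psi(x)\bigr)\qquad(1\le s\le n).
\]
Then $\lambda_1=\varepsilon$ and, by \eqref{eq:gradient}, $\partial_U\Phi(q)=\log\lambda_U$. Lemma~\ref{lem:psi}(b) shows that $\nabla\psi(0)=0$, so Lemma~\ref{lem:psi}(c) gives $\partial_n\psi(x)\lesssim|q|$. Since $\EE W=M(q)$, this and \eqref{eq:size} prove (i).

By Lemma~\ref{lem:psi}(b), $\lambda_s/\lambda_{s-1}\ge B\exp(\theta_sq_s/2)$, with $\lambda_s/\lambda_{s-1}=B$ if $q_s=0$. As $B\theta_s/2\ge m$, this proves (ii).

Finally, let $v=m\one_U$, or let $v=-m\one_U$ with $q_U>0$. Then $q+v\in\mathcal L$, $\|v\|\le1$, and $D(q+v)=D(v)\lesssim1$. By \eqref{eq:Mplus} and \eqref{eq:taylor},
\[
    M^+(q+v)\lesssim Z\exp\bigl(\Phi(q)+\nabla\Phi(q)\cdot v\bigr)=\lambda_U^{\pm m}\,\EE W,
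\]
which is (iii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Lower bounds}

Let $p\equiv3\pmod4$ and let $A$ be the set of nonzero squares in $\FF_p$. Then $\alpha=(p-1)/(2p)$ and $|A\cap(A-h)|=(p-3)/4$ for every $h\ne0$, so
\begin{equation}\label{eq:paley}
    \EE_x1_A(x)1_A(x+h)<\alpha^2-\frac1{4p}\qquad(h\ne0).
\end{equation}
If $\cP$ contains a power of $t$, no nonzero $d$ is simultaneously popular when $p\le1/(4\varepsilon)$. For such families and small $\varepsilon$, the least possible threshold therefore satisfies
\[
    \log(1/\varepsilon)-O(1)\le\log p_0(\varepsilon,\cP)\le C_{\cP}\log^2(1/\varepsilon).
\]

The same example limits the number of popular differences for every $\cP$. For small $\varepsilon$, fix a prime $r\equiv3\pmod4$ between $1/(16\varepsilon)$ and $1/(8\varepsilon)$. Let $A$ consist of those $x\in\{0,\dots,p-1\}$ for which $\lfloor rx/p\rfloor$ is a nonzero square modulo $r$. Up to an error $o(1)$ as $p\to\infty$, the autocorrelation of $A$ linearly interpolates that of the squares modulo $r$. By \eqref{eq:paley}, a simultaneously popular $d$ must have each $P_i(d)/p$ within $1/r$ of an integer. The Weil bound shows that $(P_1(d)/p,\dots,P_k(d)/p)$ equidistributes modulo $1$, so the proportion of such $d$ is at most $(2/r)^k+o(1)=O_k(\varepsilon^k)$.

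\subsection*{Polynomial bounds}

We have not been able to decide whether $p_0(\varepsilon,\cP)\le\varepsilon^{-O_{\cP}(1)}$, even for $\cP=\{t,t^2\}$. The second logarithm in Theorem~\ref{thm:main} is the degree of the weight $W$. A weight of bounded degree satisfying parts (ii) and (iii) of Proposition~\ref{prop:weight}, with $\EE W\ge\varepsilon^{O(1)}$, would give a polynomial bound. However, we see no reason for one to exist when the counts have heavy tails.

\subsection*{Other configurations}

Section~\ref{sec:main} uses nothing about the configuration beyond a counting theorem with a power saving. Peluse \cite{P19} proved such a theorem over all finite fields whose characteristic is large in terms of $\cP$, so Theorem~\ref{thm:main} holds over these fields too, with $p$ replaced by the order of the field. In the same way, it holds for any rational function progression for which the analogue of Theorem~\ref{thm:peluse} is known.

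\end{document}
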